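\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Symmetry\\ of Intersection Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, valid in every group, of Scott's theorem that the
intersection number of two almost invariant sets is symmetric. We also give
short proofs of its finiteness and of the corrected form of his
interpretation of it for splittings.
\end{abstract}

\noindent{\small\textbf{AMS classification:} 20F65; 20E06, 20E08.\\
\textbf{Keywords:} Almost invariant sets, crossing, splittings, trees.}

\bigskip

Two closed curves on a surface have a minimal number of intersection points,
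and it does not matter which curve is named first. Scott \cite{Scott}
extended this number to a pair of non-trivial almost invariant subsets $X$
and $Y$ of a finitely generated group $G$, over subgroups $\Lambda$ and
$\Sigma$. His definition measures sets by cosets of $\Sigma$ alone, so the
symmetry becomes a theorem. He proved this theorem, answering a question of
Rips, and showed that the number is finite when $\Lambda$ and $\Sigma$ are
finitely generated. We show here that the symmetry follows from a one-line
observation about right multiplication. No graph, metric or generating set
is needed.

Scott's proof chooses a coset $\Sigma z$ which lies in $Y$ and misses $X$.
It then lifts paths from one quotient of the Cayley graph, and bounds
distances in another. This needs $G$ to be finitely generated. Lassonde
\cite{Lassonde} removed that hypothesis when the sets come from splittings,
by an argument with Bass--Serre trees. Scott and Swarup \cite[section
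7]{SSadapted} replaced it by a relative finite generation condition, by
passing to an auxiliary finitely generated group. Both papers express doubt
that the symmetry holds for arbitrary almost invariant sets in arbitrary
groups. We keep Scott's choice of $z$ and replace the rest of his argument by
a right multiplication, which shows that it does hold. Comparing cosets in
this way is a familiar device. It is used, for instance, in \cite[section
2]{SSadapted} to show that equivalent almost invariant sets have
commensurable stabilisers. Our proof of finiteness is a shortened form of the
one in \cite{Scott}, as completed by Scott and Swarup \cite[section 1]{SS}.
It looks at the boundary of a corner, as in \cite{MSS}.

For two splittings, Theorem 3.1 of \cite{Scott} identifies the intersection
number with the number of edges in a minimal graph of groups. That statement
is false as printed, and the correction \cite{Correction} adds a hypothesis
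which Scott and Swarup \cite[section 3]{SS} later named strong crossing.
Guirardel \cite[Lemma 11.3 and Corollary 11.4]{Guirardel} showed that the
edges always count the strong crossings. We prove this count, and with it the
corrected theorem, from the same observation and a change of base point in
the tree. Placing the base point in a minimal subtree is an idea which also
appears in \cite{Guirardel}. We use no normal forms, coherent orientations,
axes or cores, and no result of the papers just cited beyond the standard
almost invariant set of a splitting.

The first section describes the argument for curves on a surface. The second
proves symmetry and finiteness in general. The third gives the interpretation
for splittings.

\section{The argument for curves on a surface}

This section is only motivation. Let $G$ be the fundamental group of a closed
orientable hyperbolic surface, and let $l$ and $s$ be lines in the hyperbolic
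plane covering two closed geodesics, with stabilisers $\Lambda$ and $\Sigma$.
Identify $G$ with the orbit of a generic point $o$. Let $X$ be the part of
$G$ on one side of $l$, and $Y$ the part on one side of $s$. If the lines
cross, each of the four sectors which they bound meets infinitely many cosets
$\Sigma k$. If they do not, one of the four regions is empty. The
intersection number of the geodesics counts the translates of $l$ which cross
$s$, up to the action of $\Sigma$.

Right multiplication by $g$ moves every point of the orbit through the same
distance $d(o,go)$. So it can carry a point across $l$ only if that point is
near $l$, and such points fill finitely many cosets $\Lambda k$. Now any coset
of $\Sigma$ is carried to any other by a right multiplication. Hence, if one
coset of $\Sigma$ misses $X$, every coset of $\Sigma$ meets $X$ within
finitely many cosets of $\Lambda$. This converts information about $\Sigma$
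into information about $\Lambda$, and it is all that the symmetry requires.

\section{Symmetry and finiteness in general}

Let $G$ be any group, and write $X^*$ for $G-X$. For a subgroup $H$, a subset
of $G$ is \emph{$H$--finite} if it lies in $HF$ for some finite set $F$, and
\emph{$H$--infinite} otherwise. Finite unions and right translates of
$H$--finite sets are $H$--finite. A set $W$ is $H$--finite if and only if $gW$
is $gHg^{-1}$--finite. Two sets are \emph{$H$--almost equal} if their
symmetric difference is $H$--finite. The definitions which follow are those
of \cite{Scott}.

\begin{definition}
A subset $X$ of $G$ is \emph{$\Lambda$--almost invariant} if $\Lambda X=X$ and
$Xg$ is $\Lambda$--almost equal to $X$ for every $g$ in $G$. It is
\emph{non-trivial} if $X$ and $X^*$ are both $\Lambda$--infinite.
\end{definition}

From now on $X$ is a non-trivial $\Lambda$--almost invariant set and $Y$ is a
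non-trivial $\Sigma$--almost invariant set. The same is then true of their
complements. We regard $gX$ as almost invariant over $g\Lambda g^{-1}$.

\begin{definition}
The \emph{corners} of $X$ and $Y$ are $X\cap Y$, $X\cap Y^*$, $X^*\cap Y$ and
$X^*\cap Y^*$. We say that $X$ \emph{crosses} $Y$ if all four are
$\Sigma$--infinite. The \emph{intersection number} $i(X,Y)$ is the number of
double cosets $\Sigma g\Lambda$ for which $gX$ crosses $Y$.
\end{definition}

The last condition depends only on the double coset, since
$\sigma g\lambda X\cap Y=\sigma(gX\cap Y)$ for $\sigma\in\Sigma$ and
$\lambda\in\Lambda$, and likewise for the other corners. In \cite{Scott} this
number is written $i(D,E)$, where $D=\Lambda\backslash X$ and
$E=\Sigma\backslash Y$.

Here is the observation on which the paper rests.

\begin{lemma}\label{slide}
Let $A\subset G$. If $X\cap Aa$ is $\Lambda$--finite for one element $a$ of
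$G$, then $X\cap AF$ is $\Lambda$--finite for every finite set $F$.
\end{lemma}

\begin{proof}
For $f\in F$, the set $X\cap Af$ is $\Lambda$--almost equal to
$Xa^{-1}f\cap Af=(X\cap Aa)a^{-1}f$, which is $\Lambda$--finite.
\end{proof}

\begin{lemma}\label{corner}
A corner of $X$ and $Y$ is $\Sigma$--finite if and only if it is
$\Lambda$--finite. Hence $X$ crosses $Y$ if and only if $Y$ crosses $X$.
\end{lemma}

\begin{proof}
Suppose that $X\cap Y\subset\Sigma F$ with $F$ finite. As $Y$ is
$\Sigma$--infinite, there is $z$ in $Y-\Sigma F$. The coset $\Sigma z$ lies in
$Y$ and misses $\Sigma F$, so $X\cap\Sigma z$ is empty. By Lemma \ref{slide},
$X\cap\Sigma F$ is $\Lambda$--finite, and it contains $X\cap Y$. The other
cases follow by taking complements and by exchanging $X$ and $Y$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be any group, and let $X$ and $Y$ be non-trivial almost invariant
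subsets over subgroups $\Lambda$ and $\Sigma$.
\begin{enumerate}
\item $i(X,Y)=i(Y,X)$.
\item Neither the crossing of $X$ and $Y$ nor the number $i(X,Y)$ changes if
either set is replaced by its complement, or by an almost equal almost
invariant set over the same subgroup.
\item If $G$, $\Lambda$ and $\Sigma$ are finitely generated, then $i(X,Y)$ is
finite.
\end{enumerate}
\end{theorem}

\begin{proof}
1) By Lemma \ref{corner}, $gX$ crosses $Y$ if and only if $Y$ crosses $gX$,
that is, if and only if $g^{-1}Y$ crosses $X$. So the bijection
$\Sigma g\Lambda\mapsto\Lambda g^{-1}\Sigma$ matches the double cosets counted
by the two numbers.

2) For $Y$ this is immediate from the definitions. For $X$ it then follows by
symmetry.

3) Choose a finite generating set $S=S^{-1}$ of $G$ which contains generators
of $\Lambda$ and of $\Sigma$. Let $\Gamma$ be the Cayley graph, in which $x$
is joined to $xs$ for $s\in S$. Let $\partial X$ be the set of endpoints of
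edges joining $X$ to $X^*$. It is the union of the symmetric differences of
$X$ and $Xs$ for $s\in S$, so it is $\Lambda$--finite. Hence there is a ball
$B$ about the identity with $\partial X\subset\Lambda B$ and
$\partial Y\subset\Sigma B$. By the choice of $S$, both $\Lambda B$ and
$\Sigma B$ span connected subgraphs.

Suppose that $g\notin\Sigma BB^{-1}\Lambda$, so that $g\Lambda B$ and
$\Sigma B$ are disjoint. The connected set $g\Lambda B$ misses $\partial Y$,
and the connected set $\Sigma B$ misses $\partial(gX)$. So, after taking
complements if necessary,
\[
\partial(gX)\subset g\Lambda B\subset Y^*
\qquad\text{and}\qquad
\partial Y\subset\Sigma B\subset gX^*.
\]
An edge leaving $gX\cap Y$ would start at a point of $gX\cap Y$ lying in
$\partial(gX)$ or in $\partial Y$, and there is no such point. As $\Gamma$ is
connected and $Y\neq G$, the corner $gX\cap Y$ is empty. Thus $gX$ does not
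cross $Y$, and $i(X,Y)\leq|B|^2$.
\end{proof}

\begin{remark}
If the pairs $(G,\Lambda)$ and $(G,\Sigma)$ each have two ends, then $X$ and
$Y$ are unique up to the changes in part 2, and we recover Scott's symmetric
intersection number of two subgroups. Finite generation cannot be omitted
from part 3, either for $G$ \cite{Lassonde} or for the subgroups
\cite{Guirardel}.
\end{remark}

\section{Intersection numbers and trees}

Now let $G$ be finitely generated, and suppose that it splits over finitely
generated subgroups $\Lambda$ and $\Sigma$. The second splitting gives an
action of $G$ on a tree $T$, without inversions and with one orbit of edges
\cite{Serre}. Let $e$ be an edge with stabiliser $\Sigma$, let $m$ be its
midpoint, and let $P$ be a component of $T-\{m\}$. The non-trivial
$\Sigma$--almost invariant set associated to the splitting is
\[
Y=\{k\in G: km\in P\}.
\]
Define $X$ in the same way from the first splitting. The intersection number
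of the splittings is $i(X,Y)$.

Let $n(\Lambda)$ be the least number of edges of $\Lambda\backslash T'$, as
$T'$ ranges over the non-empty $\Lambda$--invariant subtrees of $T$.
Equivalently, it is the least number of edges in a subgraph of the graph of
groups $\Lambda\backslash T$ which carries $\Lambda$. Define $n(\Sigma)$
likewise from the other tree. These are the minimal numbers of edges of the
graphs called $\Psi_2$ and $\Psi_1$ in \cite{Scott}.

\begin{definition}
We say that $X$ \emph{crosses $Y$ strongly} if $\Lambda\cap Y$ and
$\Lambda\cap Y^*$ are both $\Sigma$--infinite.
\end{definition}

\begin{theorem}\label{trees}
We have $n(\Lambda)\leq i(X,Y)$, with equality if and only if every translate
of $X$ which crosses $Y$ does so strongly. The same holds with the splittings
exchanged. In particular, if all crossings are strong in both directions,
then $n(\Lambda)=n(\Sigma)=i(X,Y)$.
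\end{theorem}

\begin{remark}\label{compare}
This contains the corrected Theorem 3.1 of \cite{Scott,Correction}, without
its hypothesis on intersections of conjugates of $\Lambda$ and $\Sigma$.
Indeed, \cite{Correction} requires of each crossing that, in a Cayley graph,
$\partial X$ should have points arbitrarily far from $\partial Y$ on each side
of $\partial Y$. This is exactly strong crossing. For we can write
$\partial X=\Lambda F$ and $\partial Y=\Sigma F'$ with $F$ and $F'$ finite and
non-empty, so a set stays within bounded distance of $\partial Y$ precisely
when it is $\Sigma$--finite. The requirement therefore says that
$Y\cap\Lambda F$ and $Y^*\cap\Lambda F$ are $\Sigma$--infinite. Lemma
\ref{slide}, applied to $Y$ and $Y^*$, allows us to delete $F$. To obtain the
conclusion for both graphs, the requirement must be read as applying in both
directions, as Example \ref{example} shows.
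\end{remark}

We need two lemmas.

\begin{lemma}\label{strong}
If $X$ crosses $Y$ strongly, then $X$ crosses $Y$.
\end{lemma}

\begin{proof}
Choose $x\in X$, so that $\Lambda x\subset X$. If $X\cap Y$ were
$\Sigma$--finite, then $Y\cap\Lambda x$ would be too, and so would
$Y\cap\Lambda$ by Lemma \ref{slide}. The other corners are treated in the same
way.
\end{proof}

\begin{lemma}\label{edge}
Let $H$ be a subgroup of $G$, and let $T'$ be a minimal $H$--invariant subtree
of $T$ with $H\backslash T'$ finite. Then $e$ lies in $T'$ if and only if
$H\cap Y$ and $H\cap Y^*$ are both $\Sigma$--infinite.
\end{lemma}

\begin{proof}
Choose a vertex $v$ of $T'$ and put $Z=\{k\in G:kv\in P\}$. If $k$ lies in
just one of $Y$ and $Z$, then $k^{-1}m$ is one of the finitely many edge
midpoints on the segment $[m,v]$, and this midpoint determines $\Sigma k$. So
$Y$ and $Z$ are $\Sigma$--almost equal, and we may work with $Z$.

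If $e$ is not in $T'$, the orbit $Hv$ lies on one side of $m$, and one of
$H\cap Z$ and $H\cap Z^*$ is empty.

Suppose that $e$ is in $T'$. Then $T'$ has no vertex of valence one, since
pruning the orbit of such a vertex would leave a smaller invariant subtree.
(Something is left, because there are no inversions.) So $T'$ contains an
infinite ray on each side of $m$. Every point of $T'$ is within a fixed
distance of $Hv$, so $Hv$ has points arbitrarily far from $m$ on each side.
But $d(kv,m)$ depends only on $\Sigma k$, as $\Sigma$ fixes $m$. Hence
$H\cap Z$ and $H\cap Z^*$ are both $\Sigma$--infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
The number $n(\Lambda)$ is finite: join a vertex to its images under a finite
set of generators of $\Lambda$, and take all $\Lambda$--translates of these
segments. A subtree $T'$ which realises $n(\Lambda)$ is minimal, since a proper
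invariant subtree would omit an orbit of edges. Applying Lemma \ref{edge} to
$g\Lambda g^{-1}$ and $gT'$, we see that $g^{-1}e$ lies in $T'$ if and only if
$gX$ crosses $Y$ strongly. Now $\Sigma g\Lambda\mapsto\Lambda g^{-1}e$ is a
bijection from the double cosets to the edges of $\Lambda\backslash T$. So
$n(\Lambda)$ is the number of double cosets for which $gX$ crosses $Y$
strongly. By Lemma \ref{strong}, these are among the finitely many double
cosets counted by $i(X,Y)$. This proves the first assertion, and the rest
follows from $i(X,Y)=i(Y,X)$.
\end{proof}

\begin{example}\label{example}
Scott's example in \cite{Correction} shows that strong crossing in one
direction does not give both equalities. Cut a closed orientable surface $M$
of genus two along a curve $a$ into two one-holed tori. Cut one of these
along a non-separating curve $b$ to obtain a pair of pants $W$. Let $c$ be a
non-separating simple curve which misses $b$ and meets $a$ minimally in two
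points. Then $\pi_1(M)$ splits over $\Sigma=\pi_1(c)$. It also splits over
$\Lambda=\pi_1(W)$, the vertex groups being carried by $M-b$ and by the
one-holed torus containing $b$. As $c$ misses $b$, we have $n(\Sigma)=0$. As
$a$ cannot be homotoped off $c$, we have $n(\Lambda)\geq1$.

Let $\widetilde W$ be the lift of $W$ to the universal cover which is
stabilised by $\Lambda$. We may take $X$ to consist of the orbit points in
$\widetilde W$ and in those complementary half-planes which are bounded by
lifts of $a$. A lift of $c$ which misses $\widetilde W$ lies in one
complementary half-plane, and so gives an empty corner. The lifts which meet
$\widetilde W$ form one $\Lambda$--orbit, because $c\cap W$ is a single arc.
Hence $i(X,Y)\leq1$. By Theorem \ref{trees}, $n(\Lambda)=i(X,Y)=1$ and every
translate of $X$ which crosses $Y$ does so strongly, although $n(\Sigma)=0$.
\end{example}

\begin{thebibliography}{9}

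\bibitem{Guirardel} V Guirardel, \emph{C{\oe}ur et nombre d'intersection pour
les actions de groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005)
847--888. Numbering refers to the English version, arXiv:math/0407206.

\bibitem{Lassonde} R\,M Lassonde, \emph{Splittings of non-finitely generated
groups}, arXiv:1105.5478.

\bibitem{MSS} M Mj, P Scott, G Swarup, \emph{Splittings and C-complexes},
arXiv:0906.1149.

\bibitem{Scott} P Scott, \emph{The symmetry of intersection numbers in group
theory}, Geom. Topol. 2 (1998) 11--29.

\bibitem{Correction} P Scott, \emph{Correction to ``The symmetry of
intersection numbers in group theory''}, Geom. Topol. 2 (1998) 333--335.

\bibitem{SS} P Scott, G\,A Swarup, \emph{Splittings of groups and intersection
numbers}, Geom. Topol. 4 (2000) 179--218.

\bibitem{SSadapted} P Scott, G Swarup, \emph{Adapted almost invariant sets and
splittings of groups}, arXiv:2502.00256.

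\bibitem{Serre} J-P Serre, \emph{Trees}, Springer (1980).

\end{thebibliography}

\end{document}
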